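\documentclass[12pt,twoside,leqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Qb}{\overline{\mathbb Q}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{notation}[thm]{Notation}
\newtheorem{definition}[thm]{Definition}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\begin{document}
\title{Mathieu Subspaces and Infinite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhao and Willems asked for which group algebras the analogue of the constant term theorem of Duistermaat and van der Kallen holds. We answer this in characteristic zero for all groups that satisfy the Tits alternative, in particular for all linear groups, and for all left-orderable groups. We also construct an infinite torsion group which shows that the same answer cannot hold for all groups.
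\end{abstract}

\maketitle

\section{The Mathieu property}

\begin{definition}
Let $K$ be a field and $G$ a group. For $f\in KG$ and $g\in G$ we write $[f]_g$ for the coefficient of $g$ in $f$, and we call $[f]_1$ the {\em constant term}. The element $f$ is {\em null} if
\[[f^m]_1=0\quad\text{for all } m\ge 1.\]
The algebra $KG$ has the {\em Mathieu property} if for every null $f$ and every $g\in G$
\[[f^m]_g=0\quad\text{for all sufficiently large } m.\]
\end{definition}

The constant term is a trace:
\begin{equation}\label{trace}
[xy]_1=[yx]_1 .
\end{equation}
So the property says that for null $f$ and any $x,y\in KG$ one has $[xf^my]_1=0$ for large $m$. In the language of \cite{ZW}, the elements without constant term form a {\em Mathieu subspace} of $KG$.

The property holds for $KG$ if and only if it holds for $KH$ for all finitely generated subgroups $H$. The definition also makes sense over an integral domain, where clearing denominators reduces it to the field of fractions.

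If $G$ is finite, then multiplication by $f^m$ on $KG$ has trace $|G|\,[f^m]_1$. In characteristic zero the null elements are therefore exactly the nilpotent ones, and the Mathieu property holds (\cite{ZW}, Theorem 3.5). For $G=\Z^d$ it follows from a much deeper result (see \cite{DvK}).

\begin{thm}\label{dvk}
A Laurent polynomial in $\C[z_1^{\pm1},\ldots,z_d^{\pm1}]$ is null if and only if $0$ does not lie in the convex hull of its exponents.
\end{thm}

One can look for a non-commutative version in two directions. Mathieu \cite{Ma} proposed to replace the torus by a compact connected Lie group. Long \cite{Lo} recently showed that the resulting statement fails for every non-abelian such group. Zhao and Willems (\cite{ZW}, Problem 1.4) proposed to replace the lattice $\Z^d$ by a discrete group, and asked when the group algebra has the Mathieu property. They studied finite groups and showed that the property fails for $\Z$ in positive characteristic. Zhao and Yan \cite{ZY} later settled the case of finite groups over splitting fields of positive characteristic.

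To our knowledge, the problem had not been decided in characteristic zero for any finitely generated infinite non-abelian group. Below we decide it for all linear, solvable, hyperbolic and left-orderable groups. In contrast to the compact connected case, there are non-abelian groups with the property, and the answer depends on the field.

\section{Algebraic functions on a torus}

We write $\C[z^{\pm1}]$ for the ring of Laurent polynomials in $z=(z_1,\ldots,z_d)$, and $\Delta(c)\subset\R^d$ for the Newton polytope of $c\in\C[z^{\pm1}]$.

\begin{definition}
A function $R(s)$, holomorphic near $s=\infty$, is {\em tame} if the following holds for all but finitely many $\zeta$ with $|\zeta|=1$: it continues analytically along the ray $\zeta\cdot(0,\infty)$, and $\int_{\epsilon\zeta}^{\zeta}R(s)\,ds$ stays bounded as $\epsilon\to0^+$.
\end{definition}

Tame functions form a vector space, and $1/s$ is not tame. All our positive results for groups with elements of infinite order rest on the next theorem. The idea of continuing the generating series as a period on a resolution of singularities is that of \cite{DvK}, where the case $n=1$ is treated.

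\begin{thm}\label{tame}
Let $d\ge0$ and let $\Delta\subset\R^d$ be a polytope with $0$ in its interior. Let
\[P=\lambda^n+c_1\lambda^{n-1}+\ldots+c_n,\qquad c_j\in\C[z^{\pm1}],\]
and assume that $\Delta(c_j)\subset j\Delta$ for all $j$ and that $\Delta(c_n)=n\Delta$. Let $p_m\in\C[z^{\pm1}]$ be the sum of the $m$-th powers of the roots of $P$. Then
\[R(s)=\sum_{m=0}^\infty [p_m]_1\,s^{-m-1}\]
is tame.
\end{thm}

\begin{proof}
For $d=0$ we have $R=P'/P$ with $P(0)\ne0$, so let $d\ge1$. The series $R$ is the sum of the corresponding series for the monic irreducible factors of $P$. Let $P_1$ be such a factor, with series $R_1$.

Let $Z$ be the closure of $\{P_1=0\}\subset(\C^*)^d\times\C$ in $(\P^1)^{d+1}$. Choose a projective resolution $X\to Z$ that is an isomorphism over the smooth locus, and put $Y=\lambda^{-1}(\C)\subset X$. Then $\lambda:Y\to\C$ is proper. We regard
\[\Omega=\frac1{(2\pi i)^d}\,\frac{dz_1}{z_1}\wedge\ldots\wedge\frac{dz_d}{z_d}\]
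as a rational $d$-form on $X$.

\medskip
{\em Step 1: $\Omega$ is holomorphic on $Y$.}
Let $E\subset X$ be a prime divisor along which $\Omega$ has a pole. The vector $w=(\ord_E z_1,\ldots,\ord_E z_d)$ is then non-zero. After a monomial change of coordinates, $w=(w_1,0,\ldots,0)$. The pole is simple, and its residue is a constant multiple of the restriction of $\frac{dz_2}{z_2}\wedge\ldots\wedge\frac{dz_d}{z_d}$ to $E$. As the residue is not zero, $z_2,\ldots,z_d$ are algebraically independent on $E$. Hence
\[\ord_E c=\min_{v\in\Delta(c)}\langle w,v\rangle\quad\text{for } 0\neq c\in\C[z^{\pm1}].\]
Put $\mu=\min_{v\in\Delta}\langle w,v\rangle<0$. We get $\ord_Ec_j\ge j\mu$ and $\ord_Ec_n=n\mu$. If $\ord_E\lambda\ge0$, then $c_n$ would be the only term of least order in the equation $P=0$, which is impossible. So $\lambda$ has a pole along $E$, and $E$ does not meet $Y$.

\medskip
{\em Step 2: $R_1$ is a period of the fibres of $\lambda$.}
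Choose $u\in\R^d$ with coordinates linearly independent over $\Q$, and let $\T_r$ be the torus $|z_j|=e^{ru_j}$. As $r\to\infty$, each non-zero Laurent polynomial is asymptotic to one of its terms, uniformly on $\T_r$. In particular, the discriminant of $P_1$ has no zero on $\T_r$ for $r\ge r_0$, say. For these $r$ the preimage $\Sigma_r\subset Y$ of $\T_r$ is a finite covering of $\T_r$, and we orient it accordingly.

Put $M=\max_{v\in\Delta}\langle u,v\rangle>0$. For some constant $C$ and all large $r$ we have $|c_j|\le Ce^{jMr}$ and $|c_n|\ge C^{-1}e^{nMr}$ on $\T_r$. The equation $P=0$ then bounds $|\lambda|e^{-Mr}$ away from zero on $\Sigma_r$, so that
\begin{equation}\label{escape}
\min_{\Sigma_r}|\lambda|\longrightarrow\infty\qquad(r\to\infty).
\end{equation}

Choose $\rho$ such that $\lambda(\Sigma_{r_0})$ and the finitely many critical values of $\lambda:Y\to\C$ lie in $|s|<\rho$. Let $D$ be a disc in $|s|>\rho$. For $s\in D$ we have
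\[R_1(s)=\int_{\Sigma_{r_0}}\frac{\Omega}{s-\lambda}.\]
Choose $r_1>r_0$ such that $\lambda(\Sigma_r)$ misses $D$ for all $r\ge r_1$. By Stokes' theorem the same integral over $\Sigma_r$ does not depend on $r\ge r_1$, and by (\ref{escape}) it is zero.

The union $W$ of the $\Sigma_r$ with $r_0\le r\le r_1$ is a compact oriented $(d+1)$-manifold with boundary. By Sard's theorem we may shrink $D$ so that it consists of regular values of $\lambda|_W$. Then $\delta_s=W\cap\lambda^{-1}(s)$, $s\in D$, is a smooth family of $(d-1)$-cycles, and the period
\[I(s)=\int_{\delta_s}\frac{\Omega}{d\lambda}\]
is holomorphic on $D$. Stokes' theorem on $W\setminus\{|\lambda-s|<\eta\}$, for small $\eta$, gives
\begin{equation}\label{period}
R_1(s)=\pm\oint_{|t-s|=\eta}\frac{I(t)}{t-s}\,dt=\pm2\pi i\,I(s).
\end{equation}

\medskip
{\em Step 3: the period is tame.}
Away from its critical values, $\lambda:Y\to\C$ is a fibre bundle. Transporting the class of $\delta_s$ continues both sides of (\ref{period}) in $|s|>\rho$, and then along every open ray that contains no critical value. To ease notation, let the ray be $(0,\infty)$. For $0<\epsilon<\epsilon_0$ we have
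\begin{equation}\label{sweep}
\int_\epsilon^{\epsilon_0}I(s)\,ds=\pm\int_{\Gamma_\epsilon}\Omega,
\end{equation}
where $\Gamma_\epsilon$ is the chain swept out by the $\delta_s$. The form $\Omega$ is closed and restricts to zero on the fibres. So the right-hand side depends only on the class of $\Gamma_\epsilon$ in
\[H_d\bigl(\lambda^{-1}[\epsilon,\epsilon_0],\,\lambda^{-1}\{\epsilon,\epsilon_0\}\bigr)\cong H_{d-1}\bigl(\lambda^{-1}(\epsilon_0)\bigr),\]
which is the class of $\delta_{\epsilon_0}$.

View $X$ as a compact real algebraic manifold in some $\R^N$. By Hardt's theorem (\cite{BCR}, Theorem 9.3.2), $\lambda$ has a semialgebraic trivialization over $(0,\epsilon_0]$ if $\epsilon_0$ is small. Represent $\delta_{\epsilon_0}$ in a semialgebraic triangulation of the fibre and sweep it out with this trivialization. All the $\Gamma_\epsilon$ then become parts of one semialgebraic $d$-chain. Bounded semialgebraic chains have finite volume and satisfy Stokes' formula \cite{He}. By Step 1, $\Omega$ is bounded on the compact set $\lambda^{-1}[0,\epsilon_0]$. Hence (\ref{sweep}) stays bounded as $\epsilon\to0$.
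\end{proof}

\section{The classification}

\begin{notation}
From now on $K$ has characteristic zero, unless we say otherwise. We denote the commutator subgroup of $G$ by $G'$. For a finite subgroup $S$ we write $\widehat S$ for the idempotent $|S|^{-1}\sum_{g\in S}g$.
\end{notation}

\begin{definition}
A group satisfies the {\em Tits alternative} if each of its finitely generated subgroups is virtually solvable or contains a non-abelian free group.
\end{definition}

This holds for linear groups over any field \cite{Ti}, and also for solvable groups and hyperbolic groups.

\begin{thm}\label{main}
Let $G$ satisfy the Tits alternative. Then $KG$ has the Mathieu property if and only if at least one of the following holds:
\begin{enumerate}
\item[A] $G$ is locally finite;
\item[B] $G'$ is locally finite and $KG$ has no non-zero nilpotent elements.
\end{enumerate}
If $K$ contains all roots of unity, then {\em B} is equivalent to
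\begin{enumerate}
\item[C] every commutator in $G$ has finite order, and every element of finite order is central.
\end{enumerate}
\end{thm}

The Tits alternative is needed only for the ``only if'' part. Orderability can take its place.

\begin{cor}\label{torsionfree}
Let $G$ be left-orderable, or let $G$ be torsion-free and satisfy the Tits alternative. Then $KG$ has the Mathieu property if and only if $G$ is abelian.
\end{cor}

In positive characteristic, an element of infinite order already rules out the Mathieu property (\cite{ZW}, Proposition 5.1). A torsion group that satisfies the Tits alternative is locally finite. For these groups the problem in positive characteristic thus reduces to the finite groups studied in \cite{ZW} and \cite{ZY}.

Some hypothesis on $G$ is necessary in Theorem \ref{main}, as we show in Section \ref{torsion}.

\section{Proof of sufficiency}

Case A follows from the case of finite groups. For case B we need some notation.

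Let $H$ be a finitely generated group with $H'$ finite. Its elements of finite order form a finite normal subgroup $T$, and $H/T\cong\Z^d$. This gives $KH$ a grading by $\Z^d$. For $f\in KH$ we let $\Delta(f)\subset\R^d$ be the convex hull of the degrees that occur in $f$. The conjugacy classes of $H$ are finite, so its centre has finite index. We consider the condition
\begin{equation}\label{central}
\text{every idempotent of $KT$ is central in $KH$.}
\end{equation}

If (\ref{central}) holds, then the semisimple algebra $KT$ is a product of division algebras $e_1KT,\ldots,e_kKT$, with idempotents $e_i$, and $KH$ is the product of the graded algebras $e_iKH$. A homogeneous element of $e_iKH$ has the form $xh$ with $x\in e_iKT$ and $h\in H$, so it is zero or invertible in $e_iKH$. Comparing leading terms for a total order on $\Z^d$, we see that $e_iKH$ has no zero divisors. In particular $KH$ has no non-zero nilpotent elements.

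Theorem \ref{dvk} extends to these algebras.

\begin{prop}\label{blocks}
Let $H$ be as above and assume {\em (\ref{central})}. Then $f\in KH$ is null if and only if $0\notin\Delta(e_if)$ for all $i$.
\end{prop}

\begin{proof}
If $0\notin\Delta(e_if)$, then $e_if$ is null for reasons of degree. This proves one direction.

For the other, we claim that for $e=e_i$ and $f\in eKH$ with $0\in\Delta(f)$, the series
\[R_f(s)=\sum_{m=0}^\infty[ef^m]_1\,s^{-m-1}\]
is a rational multiple of a series as in Theorem \ref{tame}, with coefficients in $K$.

Let $\Delta$ be the face of $\Delta(f)$ that contains $0$ in its relative interior. Only the components of $f$ with degree in $\Delta$ contribute to $R_f$. We discard the others and replace $H$ by the preimage of $\Z^d\cap\R\Delta$. So we may assume that $0$ is an interior point of $\Delta=\Delta(f)$.

Choose a central subgroup $L\cong\Z^d$ of finite index in $H$. It maps isomorphically onto a lattice in $\R^d$, and $KL$ is a ring of Laurent polynomials. The $KL$-module $eKH$ is free, with a homogeneous basis of degrees $\beta_1,\ldots,\beta_n$. Let $\Phi$ be the matrix of left multiplication by $f$ in this basis, and put
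\[\det(\lambda-\Phi)=\lambda^n+c_1\lambda^{n-1}+\ldots+c_n.\]
The entry $\Phi_{ab}$ has its degrees in $\Delta+\beta_b-\beta_a$. The shifts cancel in every principal minor, so $\Delta(c_j)\subset j\Delta$.

If $v$ is a vertex of $\Delta$, a sum of $n$ points of $\Delta$ equals $nv$ only if all of them equal $v$. The part of $\det\Phi$ of degree $nv$ is therefore the determinant of multiplication by the component of $f$ of degree $v$. This component is invertible, and hence $\Delta(c_n)=n\Delta$.

Finally, $ef^m$ acts as zero on $(1-e)KH$. Computing its trace on $KH$ in a basis of coset representatives of $L$ gives
\[[\tr\Phi^m]_1=(H:L)\,[ef^m]_1\qquad(m\ge0).\]
This proves the claim.

Now let $f\in KH$ be null, and let $J$ be the set of $i$ with $0\in\Delta(e_if)$. Then
\[\sum_{i\in J}R_{e_if}(s)=\frac1s\sum_{i\in J}[e_i]_1=\frac1s\sum_{i\in J}\frac{\dim e_iKT}{|T|}.\]
The characteristic polynomials that occur are defined over a finitely generated subfield of $K$, which we embed in $\C$. By Theorem \ref{tame} the left-hand side is tame. So $J$ is empty.
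\end{proof}

Assume now that B holds. For an idempotent $e$ and any $x\in KG$, the elements $ex(1-e)$ and $(1-e)xe$ have square zero, so they vanish and $e$ is central. Applied to $\widehat S$, this shows that every finite subgroup $S$ is normal.

Let $H\subset G$ be finitely generated. The commutators of its generators generate a finite subgroup. This subgroup is normal, so it equals $H'$. Thus Proposition \ref{blocks} applies to $H$. If $f\in KH$ is null, then each $\Delta(e_if)$ lies in an open half-space whose boundary contains $0$. A given degree then occurs in only finitely many $f^m$. Hence $KG$ has the Mathieu property.

We also obtain the last statement of Theorem \ref{main}. If $K$ contains all roots of unity, then every group element of finite order is a linear combination of idempotents, so B implies C. If C holds, then every finitely generated subgroup $H$ has finite $H'$ and satisfies (\ref{central}). This gives B.

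\section{Strategy for the converse}

The basic obstruction can be seen in a single matrix:
\begin{equation}\label{model}
\begin{pmatrix}z&1\\0&z^{-1}\end{pmatrix}^m=
\begin{pmatrix}z^m&z^{m-1}+z^{m-3}+\ldots+z^{1-m}\\0&z^{-m}\end{pmatrix}.
\end{equation}
For $m\geq 1$ the trace has no constant term, but the upper right entry has one for every odd $m$.

We will imitate (\ref{model}) inside $KG$ in three ways, once with group elements and twice with idempotents. Each of these needs a homomorphism to $\Z$ on a non-abelian subgroup, or an ordering. For groups like the infinite dihedral group we need a fourth construction, based on (\ref{trace}). An induction on the derived length then shows that a solvable group to which none of the four applies satisfies A or B.

\section{Four lemmas}

\begin{definition}
A pair $(a,b)$ of group elements is {\em pointed} if no non-empty product of the elements $a$, $b$ and $a':=b^{-1}a^{-1}b$ equals $1$.
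\end{definition}

\begin{lemma}\label{pointed}
Assume that $KG$ has the Mathieu property. Then $G$ contains no pointed pair, and every left-orderable quotient of a subgroup of $G$ is abelian.
\end{lemma}

The second part amounts to the theorem of \cite{DGR} that a left-orderable group is abelian if all its left orders are bi-invariant. We include a proof.

\begin{proof}
If $(a,b)$ is pointed, then $f=a+b+a'$ is null. But $a^jb\,(a')^j=b$, so $[f^{2j+1}]_b$ is a positive integer for all $j$.

Pointed pairs lift from quotients. It remains to show that a left-orderable group $L$ without pointed pairs is abelian. Let $P$ be the positive cone of a left order, that is, a subsemigroup with $L=P\sqcup\{1\}\sqcup P^{-1}$. For $a,b\in P$ we cannot have $a'\in P$. So $b^{-1}Pb\subset P$, and equality holds because both sides are positive cones. Thus every positive cone of $L$ is invariant under conjugation.

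Fix one order, which is then bi-invariant, and let $x\in L$. The two sets
\[P_\pm=\{g\;|\;gxg^{-1}>x\}\cup\{g\;|\;gx=xg,\ g^{\pm1}>1\}\]
are positive cones. Their symmetric difference is the centralizer of $x$ with $1$ removed, so this centralizer is normal. Hence every element commutes with its conjugates, and $z=x^{-1}y^{-1}xy$ commutes with $x$ and $y$ for all $x,y\in L$.

Suppose that $z\ne1$, so that $z$ has infinite order. A product of $i$ factors $x$, $j$ factors $x'=x^{-1}z^{-1}$ and $k$ factors $y$ equals $x^{i-j}y^kz^l$ for some $l$, and $l=-j$ if $k=0$. If the product is $1$, taking commutators with $x$ and $y$ gives $k=0$ and $i=j$, and then $j=0$. So $(x,y)$ is pointed, a contradiction.
\end{proof}

\begin{lemma}\label{idempotent}
Let $H$ be infinite and finitely generated, with $H'$ finite. If $KH$ has the Mathieu property, then {\em (\ref{central})} holds.
\end{lemma}

\begin{proof}
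Let $e\in KT$ be an idempotent that is not central. After replacing $e$ by $1-e$ if necessary, there is an $h\in H$ with $n=eh(1-e)\ne0$. Take a central element $z$ of infinite order and put $f=ze+n+z^{-1}(1-e)$. As in (\ref{model}),
\[f^m=z^me+(z^{m-1}+z^{m-3}+\ldots+z^{1-m})\,n+z^{-m}(1-e).\]
The outer terms are homogeneous of non-zero degree, and $[z^jn]_1=0$ by (\ref{trace}). So $f$ is null. The element $n$ is homogeneous, and for large odd $m$ it is the component of $f^m$ in its degree. This contradicts the Mathieu property.
\end{proof}

\begin{lemma}\label{lamp}
Let $\chi:H\to\Z$ be a homomorphism, let $\chi(b)=1$, and let $S\subset H$ be a finite subgroup. Assume that there is a homomorphism $\pi$ from $H$ to a finite group such that $\pi(b)$ does not normalize $\pi(S)$. Then $KH$ does not have the Mathieu property.
\end{lemma}

\begin{proof}
We work in $\Q H$, graded by $\chi$, with the involution given by $g^*=g^{-1}$. Note that $[xx^*]_1>0$ for $x\neq0$. Put
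\[e=\widehat S,\qquad n=eb(1-e),\qquad q=n^*n.\]
If $\pi(n)=0$, then $\pi(b^{-1}eb)=\pi(b^{-1}eb)\pi(e)$. This means $\pi(S)\subset\pi(b^{-1}Sb)$, against the assumption. So $\pi(q)$ is a non-zero self-adjoint element, and therefore it is not nilpotent.

Choose $k\ge1$ with $\pi(b^k)=1$ and put
\[y=qb^kq,\qquad u=nqb^kn^*,\qquad f=u+n+y^*.\]
The elements $u$ and $y$ have degree $k$, and $q$ has degree $0$. Moreover
\[u=eue,\qquad y=(1-e)y(1-e),\qquad un=ny.\]
It follows that
\[f^m=u^m+\sum_{i+j=m-1}n\,y^i(y^*)^j+(y^*)^m .\]
The outer terms have non-zero degree. The sum lies in $e\,\Q H(1-e)$, so it has no constant term by (\ref{trace}). Hence $f$ is null.

We have $n^*y^*=0$, and $[n^*u^m]_1=0$ by (\ref{trace}). Comparing degrees in the sum, we find
\[[n^*f^{2j+1}]_1=[q\,y^j(y^*)^j]_1=[(ny^j)(ny^j)^*]_1 .\]
This is positive for all $j$, because $\pi(n^*ny^j)=\pi(q)^{2j+1}\ne0$.
\end{proof}

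\begin{lemma}\label{crystal}
Let $H$ be finitely generated and virtually abelian. If $KH$ has the Mathieu property, then $H'$ is finite.
\end{lemma}

\begin{proof}
Let $A\cong\Z^d$ be a normal subgroup of finite index. By Schur's theorem it suffices to show that $A$ is central. Suppose that $b\in H$ does not centralize $A$, and replace $H$ by $\langle A,b\rangle$.

Choose $k\ge1$ minimal with $b^k\in A$. The automorphism $\sigma(c)=b^{-1}cb$ of $A$ satisfies $\sigma^k=1$. Consider the subgroup
\[A_0=\{c\in A\;|\;c\,\sigma(c)\cdots\sigma^{k-1}(c)=1\}.\]
It contains a commutator $a=c^{-1}\sigma(c)\ne1$. As $A$ is torsion-free, $\sigma(a)\ne a$.

\medskip
{\em Case 1: $b^k\neq1$.}
The transfer $H\to A$ sends the central element $b^k$ to a non-trivial power of itself. So it sends $b$ to an element of infinite order, while it sends $a$ and $a'=\sigma(a)^{-1}$ to $1$. A product of $a$, $b$, $a'$ that equals $1$ therefore has no factor $b$. If it is non-empty, it yields a relation $a^i=\sigma(a)^j$ with $i,j\ge0$, not both zero. Iterating, we get $a^{i^k}=a^{j^k}$. So $i=j$ and $\sigma(a)=a$, which is false. Thus $(a,b)$ is pointed, contrary to Lemma \ref{pointed}.

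\medskip
{\em Case 2: $b^k=1$.}
Let $e=\widehat{\langle b\rangle}$. For $\phi\in KA$ the average $\overline\phi=\frac1k\sum_{i=0}^{k-1}\sigma^i(\phi)$ is central in $KH$, and $e\phi e=\overline\phi e$. Put
\[\nu=1-\overline a,\qquad x=1-ae,\qquad y=\nu+ae.\]
Then $yx=\nu$. Choose an injective homomorphism $\chi:A\to\R$, and let $\kappa$ be the term of $\nu$, with its coefficient, on which $\chi$ is smallest. Then $\chi>0$ on the support of $h=1-\kappa^{-1}\nu$.

Consider $f=1-x\kappa^{-1}y$. By induction,
\[f^m=1-x\rho_my,\qquad \rho_m=\kappa^{-1}(1+h+\ldots+h^{m-1}).\]
Since $\rho_m\nu=1-h^m$, equation (\ref{trace}) gives $[f^m]_1=[h^m]_1=0$. So $f$ is null. Multiplying out, we obtain
\begin{equation}\label{expand}
f^m=xh^m+a\,(1-\rho_m+\overline{a\rho_m})\,e .
\end{equation}

Each coefficient of $xh^m$ vanishes for large $m$, and each coefficient of $\rho_m$ is eventually constant. The $\rho_m$ thus converge to a formal sum $\rho$ with $\rho\nu=1$. Its support lies in $A_0$ and contains only finitely many elements with $\chi\le0$.

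As $A\cap\langle b\rangle=1$, the Mathieu property and (\ref{expand}) force $\rho=1+\overline{a\rho}$. So $\rho$ is $\sigma$-invariant. But every $\sigma$-orbit in $A_0$ contains an element with $\chi\le0$. Hence $\rho$ has finite support and $\nu$ is a unit of $KA$. This is impossible, because $\nu$ has at least two terms.
\end{proof}

\section{Proof of the converse}

\begin{prop}\label{solvable}
Let $G$ be finitely generated and virtually solvable. If $KG$ has the Mathieu property, then $G'$ is finite.
\end{prop}

\begin{proof}
By Lemma \ref{crystal} it suffices to show that $G$ is virtually abelian. So we may assume that $G$ is solvable and non-abelian, and use induction on the derived length.

By induction, each finitely generated subgroup of $G'$ has a finite commutator subgroup. The elements of finite order in $G'$ therefore form a locally finite subgroup $T$, which is normal in $G$, and $G'/T$ is torsion-free abelian. Choose a subgroup $G_1\supset G'$ of finite index in $G$ such that $G_1/G'$ is free abelian. The group $G_1/T$ is an extension of two torsion-free abelian groups, so it is left-orderable. By Lemma \ref{pointed} it is abelian, say $G_1/T\cong\Z^d$.

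We have to show that $T$ is finite. For $d=0$ this is clear, since $T=G_1$ is then finitely generated. So let $d\geq 1$, $b\in G_1\setminus T$ and $t\in T$. Write
\[H=\langle b,t\rangle=N\rtimes\langle b\rangle,\qquad N=H\cap T.\]

Suppose that $N$ is infinite. Let $N_1$ be the last term of its derived series that has finite index in $N$. The group $H_1=N_1\rtimes\langle b\rangle$ has finite index in $H$, so it is finitely generated. Hence $M=N_1/N_1'$ is an infinite, finitely generated $\Z[b^{\pm1}]$-module. It is a torsion group and thus has finite exponent, so $M/\ell M$ is infinite for some prime $\ell$.

As a module over the principal ideal domain $\F_\ell[b^{\pm1}]$, the quotient $M/\ell M$ then has a non-zero free summand. So it maps onto $\F_\ell[b]/(b^2-1)$. We obtain a surjection
\[\pi:H_1\longrightarrow(\F_\ell\times\F_\ell)\rtimes\Z/2\]
in which $\pi(b)$ interchanges the two factors. Let $S$ be generated by an element of $N_1$ that maps to $(1,0)$. Now Lemma \ref{lamp} gives a contradiction.

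So $N$ is finite, and Lemma \ref{idempotent} applies to $H$. The idempotent $\widehat{\langle t\rangle}$ commutes with $b$, which means that $b$ normalizes $\langle t\rangle$. Since $G_1\setminus T$ generates $G_1$, every cyclic subgroup of $T$ is normal in $G_1$. Finally, $G_1$ is finitely generated and $G_1/T$ is finitely presented, so $T$ is the normal closure of finitely many elements. Hence $T$ is finite.
\end{proof}

Now let $G$ satisfy the Tits alternative, let $KG$ have the Mathieu property, and assume that A fails. Free groups are left-orderable, so by Lemma \ref{pointed} the group $G$ has no non-abelian free subgroup. By Proposition \ref{solvable} every finitely generated subgroup has a finite commutator subgroup. So $G'$ is locally finite.

Every element of $KG$ lies in $KH$ for some infinite finitely generated subgroup $H$. By Lemma \ref{idempotent} this subgroup satisfies (\ref{central}), so $KH$ has no non-zero nilpotent elements. Thus B holds, and Theorem \ref{main} is proved.

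Corollary \ref{torsionfree} follows from Theorem \ref{main} and Lemma \ref{pointed}.

\section{Some examples}

\subsection{Heisenberg groups}
The group
\[\langle x,y,c\;|\;x^{-1}y^{-1}xy=c,\ cx=xc,\ cy=yc\rangle\]
is nilpotent, torsion-free and non-abelian, so its group algebra does not have the Mathieu property. If we add a relation $c^n=1$ with $n\geq 1$, then C holds, and we get the property over every $K$. The complex group algebra is then the product of the quantum tori $xy=qyx$ with $q^n=1$. Proposition \ref{blocks} says that Theorem \ref{dvk} holds without change in each of them.

\subsection{Dependence on the field}
Let $Q_8$ be the quaternion group. Then $KQ_8$ is the product of $K^4$ and the quaternion algebra $(-1,-1)_K$. So $K[\Z\times Q_8]$ has the Mathieu property if and only if $-1$ is not a sum of two squares in $K$. It holds over $\R$ and fails over $\C$. For $\Z\times S_3$ it fails over every $K$, although it holds for both factors.

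\subsection{Free groups}
Theorem \ref{dvk} can also be read as saying that $f$ is null only if no non-empty product of elements of its support equals $1$. This version fails in the free group on $a,c$ as well. The support of
\[f=(1-c)\,(a+c^{-1}a^{-1}c^{-1})\,(1+c)\]
consists of $a$, $ca$, $ac$, $cac$ and their inverses. By (\ref{trace}), the powers of $f$ have the same constant terms as those of $(1-c^2)(a+(cac)^{-1})$. The elements $c^2$, $a$, $cac$ freely generate a subgroup of index two. If we give them the degrees $0$, $1$, $-1$, then $(1-c^2)(a+(cac)^{-1})$ is homogeneous of degree $1$. So $f$ is null.

\section{Torsion groups}\label{torsion}

Without the Tits alternative, conditions A and B are no longer necessary.

\begin{thm}\label{monster}
There is an infinite torsion group $G$ with two generators such that, for every field $K$ of characteristic zero, every null element of $KG$ is nilpotent.
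\end{thm}

For this group $KG$ has the Mathieu property. The subgroup $G'$ has finite index, so it is finitely generated and infinite, and neither A nor B holds.

The proof uses a classical congruence (see \cite{Pa}, Chapter 2). For a prime $p$ and an element $f$ of a group ring over a commutative ring,
\begin{equation}\label{frob}
[f^p]_1\equiv\Bigl(\sum_{g^p=1}[f]_g\Bigr)^p\mod p.
\end{equation}
Indeed, cyclic rotation permutes the $p$-tuples of group elements with product $1$, and it fixes only the constant ones.

Let $F$ be the free group of rank two. A group is {\em large} if a subgroup of finite index maps onto a non-abelian free group. Following \cite{OO}, we construct $G$ as a limit of large groups. We need this case of Theorem 1.1 of that paper.

\begin{thm}\label{large}
Let $L$ be a normal subgroup of finite index in $\Gamma$ that maps onto a non-abelian free group, and let $S\subset L$ be finite. Then for all but finitely many $n$, the quotient of $\Gamma$ by the relations $s^n=1$, $s\in S$, is large.
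\end{thm}

We call a group {\em admissible} if it is large and embeds in a wreath product $F\wr S_k=F^k\rtimes S_k$.

\begin{lemma}\label{admissible}
Every homomorphism from a large group $\Gamma$ onto a finite group $Q$ factors through an admissible quotient of $\Gamma$.
\end{lemma}

\begin{proof}
Let $\phi$ map a subgroup of index $k$ onto $F$. It induces a homomorphism $\Gamma\to F\wr S_k$ whose kernel is contained in $\ker\phi$. So the image of $\Gamma$ in $(F\wr S_k)\times Q\subset F\wr S_{k+|Q|}$ is still large.
\end{proof}

\begin{lemma}\label{detect}
Let $\Gamma\subset F\wr S_k$ be a subgroup, let $r=k!$, and let $B\subset\Gamma$ be a finite set. There is a finite quotient $Q$ of $\Gamma$ such that every $f\in\Qb\Gamma$ that is supported in $B$ and nilpotent in $\Qb Q$ satisfies $f^r=0$.
\end{lemma}

\begin{proof}
We first fix one $f$ with $f^r\ne0$. Choose a normal subgroup $M$ of finite index in $F$ such that $\supp(f^r)$ injects into $(F/M)\wr S_k$.

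The group $E=F/M'$ is virtually abelian. It is also torsion-free. Indeed, if $x\in F$ has finite order modulo $M'$, put $U=\langle x,M\rangle$. Then $M'\subset U'\subset M$, and both $U/U'$ and $M/M'$ are free abelian. So $x\in U'$, and then $x\in M'$.

In characteristic zero, the group algebra of a torsion-free polycyclic-by-finite group is a Noetherian domain \cite{FS}. So $\Qb[E^k]$ has a division ring of fractions, and $\Qb[E\wr S_k]$ embeds in the $r\times r$ matrices over it. The image of $f$ has non-zero $r$-th power, so it is not nilpotent.

Let $A\cong\Z^d$ be a normal subgroup of finite index in $E\wr S_k$, and view the image of $f$ as a matrix over $\Qb A$. Some positive power of this matrix has non-zero trace. This trace is a Laurent polynomial, so it is non-zero at some character of $A$ of finite order. The induced representation has finite image, and $f$ is not nilpotent in it.

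For a finite quotient $Q$ of $\Gamma$, let $V_Q\subset\Qb^B$ be the Zariski closed set of those $f$ that are nilpotent in $\Qb Q$. We have shown that $f^r=0$ on the intersection of all $V_Q$. These sets are directed downwards, so by the Noetherian property one of them equals the intersection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{monster}]
Let $g_1,g_2,\ldots$ be the elements of $F$, and let $f_1,f_2,\ldots$ be the elements of $\Qb F$ whose coefficients are algebraic integers. Let $B_i\subset F$ be the union of the supports of $f_1,\ldots,f_i$. We use the same letters for images in quotients of $F$.

We construct admissible quotients $F=\Gamma_0\to\Gamma_1\to\Gamma_2\to\ldots$ and finite quotients $Q_i$ of $\Gamma_i$, starting with $Q_0=1$. Suppose that $\Gamma_{i-1}$ and $Q_{i-1}$ are given. By Lemma \ref{detect} there are an integer $r_i$ and a finite quotient $Q_i=\Gamma_{i-1}/L$ such that
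\begin{equation}\label{uniform}
\supp f\subset B_i,\quad f\text{ nilpotent in }\Qb Q_i\quad\Longrightarrow\quad f^{r_i}=0\text{ in }\Qb\Gamma_{i-1}.
\end{equation}
Shrinking $L$, we may also assume that $Q_{i-1}$ is a quotient of $Q_i$, that $|Q_i|\ge i$, and that $L$ maps onto a non-abelian free group.

If $f_i$ is not nilpotent in $\Qb Q_i$, then it is not null there. In that case we choose $m\geq 1$ such that, in $\Qb\Gamma_{i-1}$,
\[c=\sum_{g\in L}[f_i^m]_g\ne0 .\]
Otherwise we put $m=c=1$. Let
\[S=\bigl(L\cap\supp(f_i^m)\bigr)\cup\{g_i^{|Q_i|}\}\subset L.\]
By Theorem \ref{large} there is a prime $p$, dividing neither $|Q_i|$ nor the norm of $c$, such that the relations $s^p=1$, $s\in S$, define a large quotient of $\Gamma_{i-1}$. This quotient still maps onto $Q_i$. By Lemma \ref{admissible} the map factors through an admissible quotient, which we take as $\Gamma_i$.

Let $G$ be the direct limit of the $\Gamma_i$. It is a torsion group. It maps onto every $Q_i$, so it is infinite.

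Suppose that $f_i$ is not nilpotent in $\Qb Q_i$, and keep the notation of step $i$. Let $g\in\Gamma_{i-1}$ lie in the support of $f_i^m$. If $g\in L$, then $g^p=1$ in $G$ by construction. If $g\notin L$, then $g^p\ne1$ in $Q_i$, and so $g^p\ne1$ in $G$. Hence (\ref{frob}) gives
\[[f_i^{mp}]_1\equiv c^p\not\equiv0\mod p\]
in the group ring of $G$ over the algebraic integers. So $f_i$ is not null in $\Qb G$.

If on the other hand $f_i$ is nilpotent in $\Qb Q_i$, then it is nilpotent in $\Qb G$ by (\ref{uniform}). Every element of $\Qb G$ is a scalar multiple of some $f_i$, so all null elements of $\Qb G$ are nilpotent.

It remains to pass to an arbitrary $K$. A null element of $\Qb G$ supported in the image of $B_i$ is nilpotent in $\Qb Q_i$, and so it satisfies $f^{r_i}=0$ by (\ref{uniform}). Now regard the coefficients of an element $f$ with this support as variables. By the Nullstellensatz, the coefficients of $f^{r_i}$ lie in the radical of the ideal generated over $\Q$ by the polynomials $[f^m]_1$, $m\geq 1$. So ``null'' implies $f^{r_i}=0$ over every field of characteristic zero. As the $B_i$ exhaust $F$, the theorem follows.
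\end{proof}

We have not obtained a classification for arbitrary groups, nor for coefficient rings with zero divisors. In particular, we do not know whether there is a non-abelian torsion-free group whose complex group algebra has the Mathieu property, or a torsion group whose complex group algebra does not have it.

\end{document}
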